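\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bE}{\bm{E}}
\newcommand{\hI}{\hat{I}}
\newcommand{\hH}{\hat{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Eex}{E_{\mathrm{ex}}}
\newcommand{\Esp}{E_{\mathrm{sp}}}

\begin{document}
\title{List Decoding -- Random Coding and Expurgated Exponents\\ from a Single Expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two theorems in Merhav's work on list decoding for discrete memoryless channels. The first theorem bounds the average probability of list error of a random fixed composition code, for every block length $n$ and every list size $L$. The second is an expurgated bound expressed through multi--information. Both follow from one elementary fact: the exponential of $n$ times the empirical mutual information between a random codeword and a fixed sequence has polynomial expectation. Using this fact for $L$ codewords side by side gives the first theorem in one line of calculation. Using it for $L$ codewords in succession gives the second, after one application of Markov's inequality. No binomial large deviations, type enumerators or auxiliary optimization parameters are needed. We also recover the exact random coding exponent for fixed list size, the achievability of the sphere--packing exponent for exponential list size, and the universality of the maximum mutual information (MMI) list decoder.
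\end{abstract}

\section{Introduction}

A list decoder, in the sense of Elias \cite{Elias} and Wozencraft \cite{Wozencraft}, names $L$ messages and errs if the transmitted one is not among them. Its error exponents are usually studied in two regimes, according to whether $L$ is constant or grows like $e^{n\lambda}$.

For constant $L$, a random coding bound appears in Gallager's book \cite[Exercise 5.20]{Gallager}, and D'yachkov \cite{Dyachkov} found the exact exponent of the fixed composition ensemble. For $L=e^{n\lambda}$, Shannon, Gallager and Berlekamp \cite{SGB} bounded the exponent at rate $R$ from above by the sphere--packing exponent at rate $R-\lambda$.

Merhav \cite{Merhav} treated both regimes through one non--asymptotic inequality, his Theorem~1, and deduced that the sphere--packing exponent is achievable in the second regime. His proof starts from the binomial law of the number of codewords that outscore the transmitted one. It passes to a dominating binomial law, separates two cases, applies the Chernoff bound, and estimates the resulting binary divergence by a further inequality. His Theorem~2 extends the Csisz\'ar--K\"orner--Marton (CKM) expurgated exponent \cite[Problem 10.18]{CK} to lists. That proof introduces an enumerator for each joint type of $L+1$ codewords. It controls all the enumerators first over codes and then over messages, and finally sums over types.

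In this paper, both theorems are proved in full from the inequality
\[
\bE\, e^{n\hI(\bX;\bz)}\le \mathrm{poly}(n),
\]
where $\bX$ is uniform on a type class, $\bz$ is arbitrary and $\hI$ is the empirical mutual information. For Theorem~1, $\bz$ is the channel output. For Theorem~2, $\bz$ consists of other codewords. In each case the error probability is bounded by a sum of products of these exponentials, one product for each possible list, and we take the expectation of the sum. Types are counted only once, in the proof of the displayed inequality.

The ingredients are classical, and our contribution is the short route through them. The inequality is Shtarkov's bound on a sum of maximized likelihoods \cite{Shtarkov}, in conditional form; see \cite{EF} for the role of such sums in universal decoding. The union bound over sets of $L$ rival codewords underlies Gallager's exercise. Applying Markov's inequality to a decoding metric is the method of, e.g., Lomnitz and Feder \cite{LF}. Miyamoto and Yang \cite{MY} use it for randomized list decoding, with metrics that include $e^{n\hI}$, and obtain the random coding exponent at rate $R-\lambda$. Discarding half of a code is Gallager's device \cite[Section 5.7]{Gallager}. Doing so according to one weighted sum is also how the packing lemma \cite[Lemma 10.1]{CK} is proved, but here the sum is inserted directly into the error bound. For $L=1$, Scarlett et al.\ \cite{SPMMG} gave a concise derivation of the CKM exponent. It bounds a moment of order $1/\rho$ by the method of types and then optimizes over $\rho$, and we need neither step.

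Section 2 sets up the problem and proves the inequality. Section 3 proves Theorem~1 (Subsection 3.1) and derives its consequences in the two regimes (Subsections 3.2 and 3.3). Section 4 presents Theorem~2, whose proof is in the Appendix. Section 5 mentions a possible extension.

\section{Notation Conventions, Problem Formulation and Preliminaries}

\subsection{Notation Conventions}

Alphabets are finite, logarithms are natural, and $[u]_+=\max\{u,0\}$. Bold letters denote sequences of length $n$, in upper case when they are random. For a type (empirical distribution) $Q$, the set of sequences of type $Q$ is $\calT(Q)$. The conditional entropy and mutual information of the joint type of $(\bx,\bz)$ are $\hH(\bx|\bz)$ and $\hI(\bx;\bz)$. For an input distribution $Q$ and channels $V$ and $W$, we write $I(Q,V)$ for the mutual information and $D(V\|W|Q)$ for the conditional divergence.

\subsection{Problem Formulation}

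A discrete memoryless channel from $\calX$ to $\calY$ has transition probabilities $W(\by|\bx)=\prod_{t=1}^nW(y_t|x_t)$. A code $\calC$ of rate $R>0$ consists of $M=K+1$ codewords $\bx_0,\ldots,\bx_K$, where $K=e^{nR}$, and the messages are equiprobable. As in \cite{Merhav}, we treat $e^{nR}$ and $e^{n\lambda}$ as integers. Rounding them up changes $R$ and $\lambda$ by $o(1)$, which does not affect the limiting arguments below.

A decoder that outputs the list $\mathcal{L}(\by)$ is correct with probability
\[
\frac1M\sum_{\by}\sum_{m\in\mathcal{L}(\by)}W(\by|\bx_m).
\]
Hence the maximum likelihood (ML) list decoder, which lists $L$ messages of largest likelihood, is optimal however it breaks ties. The MMI list decoder ranks the messages by $\hI(\bx_m;\by)$ instead. All our upper bounds hold for every way of breaking ties.

We denote by $P_{e|m}(\calC)$ the probability that the ML list omits $m$ when $m$ is sent. In the fixed composition ensemble, the codewords are drawn independently from the uniform distribution $P(\bx)$ on $\calT(Q)$. The probability of list error, averaged over this ensemble and over the messages, is $\overline{P_e}$.

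\subsection{Preliminaries}

The two theorems use only the following textbook facts \cite[Lemmas 2.2 and 2.3]{CK}. An alphabet $\calU$ has at most $(n+1)^{|\calU|}$ types of length $n$, and each such type $Q$ satisfies
\begin{equation}\label{types}
(n+1)^{-|\calU|}e^{nH(Q)}\le|\calT(Q)|\le e^{nH(Q)}.
\end{equation}

\begin{lemma}\label{lem}
Let $\bX$ be uniform on $\calT(Q)\subseteq\calX^n$. For every finite alphabet $\calZ$ and every $\bz\in\calZ^n$,
\[
\bE\, e^{n\hI(\bX;\bz)}\le(n+1)^{|\calX|(|\calZ|+1)}.
\]
\end{lemma}

\noindent{\it Proof.}
We may assume that every letter of $\calZ$ occurs in $\bz$. If $V$ is the empirical conditional distribution of $\bx$ given $\bz$, then $e^{-n\hH(\bx|\bz)}=\prod_tV(x_t|z_t)$. At most $(n+1)^{|\calX||\calZ|}$ such $V$ can arise, and for each fixed $V$ the product sums to one over $\bx\in\calX^n$. Therefore, by \eqref{types},
\[
\bE\, e^{n\hI(\bX;\bz)}
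=\frac{e^{nH(Q)}}{|\calT(Q)|}\sum_{\bx\in\calT(Q)}e^{-n\hH(\bx|\bz)}
\le(n+1)^{|\calX|}\,(n+1)^{|\calX||\calZ|}.\qquad\Box
\]

\section{Upper Bounds for the Ensemble of Fixed Composition Codes}

\subsection{A General Upper Bound}

The following is Theorem 1 of \cite{Merhav}, with an explicit $\delta_n$.

\begin{theorem}\label{thm1}
For every $n$, every type $Q$ and every integer $1\le L\le e^{nR}$, the MMI list decoder, and hence also the optimal list decoder, satisfies
\begin{equation}\label{main}
\overline{P_e}\le\sum_{\bx,\by}P(\bx)W(\by|\bx)
\exp\left\{-nL\left[\hI(\bx;\by)+\frac{\ln L}{n}-R-\delta_n-\frac1n\right]_+\right\},
\end{equation}
where $\delta_n=|\calX|(|\calY|+1)\frac{\ln(n+1)}{n}$.
\end{theorem}

\noindent{\it Proof.}
Fix the transmitted message, say $0$, and condition on $\bX_0=\bx$ and $\bY=\by$. The other $K$ codewords remain independent and uniform on $\calT(Q)$. If $0$ is omitted, then each of the $L$ listed messages $m$ has $\hI(\bX_m;\by)\ge\hI(\bx;\by)$. Summing over the $L$--element sets $A\subseteq\{1,\ldots,K\}$, and using independence and Lemma~\ref{lem}, we get
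\begin{equation}\label{oneline}
\Pr\{\text{error}\,|\,\bx,\by\}
\le\sum_{A}\bE\prod_{m\in A}\frac{e^{n\hI(\bX_m;\by)}}{e^{n\hI(\bx;\by)}}
\le\binom KL\left(\frac{e^{n\delta_n}}{e^{n\hI(\bx;\by)}}\right)^{L}
\le\left(\frac{eK}{L}\cdot\frac{e^{n\delta_n}}{e^{n\hI(\bx;\by)}}\right)^{L}.
\end{equation}
The last step holds because $\binom KL\le K^L/L!$ and $L^L/L!\le e^L$. The minimum of $1$ and the right--hand side is exactly the exponential in \eqref{main}. Averaging over $(\bx,\by)$ completes the proof. $\Box$

\medskip
The term $(\ln L)/n$, which produces the rate shift $\lambda$ for exponential lists, is simply the contribution of $L!$. The proof also shows that \eqref{main} holds for channels with memory, and for ensembles in which only each group of $L+1$ codewords is independent.

\subsection{The Fixed List--Size Regime}

In this subsection and the next, the composition is a type $Q_n$, with $Q_n\to Q$. To convert \eqref{main} into exponents we use one more textbook fact \cite[Lemma 2.6]{CK}. Given an input of type $Q_n$, the probability that the output has a given possible conditional type $V$ lies between $(n+1)^{-|\calX||\calY|}e^{-nD(V\|W|Q_n)}$ and $e^{-nD(V\|W|Q_n)}$. Grouping the terms of \eqref{main} accordingly gives, in both regimes,
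\begin{equation}\label{exponent}
-\frac1n\ln\overline{P_e}\ge
\min_V\left\{D(V\|W|Q_n)+L\left[I(Q_n,V)+\frac{\ln L}{n}-R-\delta_n-\frac1n\right]_+\right\}-\delta_n.
\end{equation}

\begin{corollary}\label{cor1}
For fixed $L$, under either ML or MMI list decoding,
\[
\lim_{n\to\infty}-\frac1n\ln\overline{P_e}
=E(R,L,Q):=\min_V\left\{D(V\|W|Q)+L\,[I(Q,V)-R]_+\right\}.
\]
\end{corollary}

\noindent{\it Proof.}
Let $V_n$ attain the minimum in \eqref{exponent}. Take a subsequence along which the left--hand side tends to its lower limit and $V_n$ converges. Since $I$ is continuous and $D$ is lower semicontinuous, that lower limit is at least $E(R,L,Q)$.

For the opposite inequality it suffices to consider the ML decoder, with ties broken by a uniformly random ordering of the messages. Condition on $(\bx,\by)$ as before. By \eqref{types}, a rival codeword has the same joint type with $\by$ as $\bx$ does, and hence the same likelihood, with probability
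\[
p\ge(n+1)^{-|\calX||\calY|}e^{-n\hI(\bx;\by)}.
\]
Form $L$ disjoint groups of $g=\lfloor K/L\rfloor$ rivals. Independently, each group contains such a codeword with probability $1-(1-p)^g\ge\frac12\min\{1,gp\}$. If all groups do, the transmitted message loses $L$ ties with probability at least $1/(L+1)$. Thus
\[
\Pr\{\text{error}\,|\,\bx,\by\}\ge\frac{\min\{1,gp\}^L}{2^L(L+1)}
\ge\exp\left\{-nL[\hI(\bx;\by)-R]_+-O(\ln n)\right\}.
\]
Let $V^*$ attain $E(R,L,Q)$. Choose conditional types $V'_n$ that vanish wherever $W$ does and satisfy $Q_n\times V'_n\to Q\times V^*$. Keeping only the outputs of conditional type $V'_n$ shows that the upper limit is at most $E(R,L,Q)$. $\Box$

\subsection{The Exponential List--Size Regime}

\begin{corollary}\label{cor2}
For $L=e^{n\lambda}$ with $0<\lambda<R$, under either ML or MMI list decoding,
\[
\liminf_{n\to\infty}-\frac1n\ln\overline{P_e}
\ge\Esp(R-\lambda,Q):=\min_{V:\ I(Q,V)\le R-\lambda}D(V\|W|Q).
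\]
\end{corollary}

\noindent{\it Proof.}
Assume that the lower limit is finite, and choose a subsequence with $V_n\to V$ as in the previous proof. Since $L\to\infty$, the term $[\,\cdot\,]_+$ in \eqref{exponent} tends to zero along it, so $I(Q,V)\le R-\lambda$. By lower semicontinuity, the lower limit is at least $D(V\|W|Q)$. $\Box$

\medskip
The best code of each length is at least as good as every ensemble average. The best codes therefore achieve $\sup_Q\Esp(R-\lambda,Q)$, which is the sphere--packing exponent in the converse of \cite{SGB}.

\section{An Upper Bound for Expurgated Codes}

In this section $L$ is fixed. For letters $x_0,\ldots,x_L\in\calX$, let
\[
d(x_0,\ldots,x_L)=-\ln\sum_{y\in\calY}\prod_{i=0}^LW(y|x_i)^{1/(L+1)}\ \in[0,\infty].
\]
For a distribution $P$ of $(X_0,\ldots,X_L)$, write $d(P)=\bE_P\,d(X_0,\ldots,X_L)$, with $0\cdot\infty=0$. The multi--information of $P$ is
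\begin{equation}\label{chain}
J(P)=\sum_{i=0}^LH(X_i)-H(X_0,\ldots,X_L)=\sum_{i=1}^LI(X_i;X_0,\ldots,X_{i-1}),
\end{equation}
where the second equality is the chain rule for entropy. Let $\calA(R,Q)$ be the set of all $P$ that satisfy $J(P)\le LR$ and whose $L+1$ marginals all equal $Q$. Define
\begin{equation}\label{eex}
\Eex(R,L,Q)=\min_{P\in\calA(R,Q)}[d(P)+J(P)]-LR.
\end{equation}
The minimum, possibly infinite, is attained, since $\calA(R,Q)$ is compact and nonempty, $J$ is continuous and $d(\cdot)$ is lower semicontinuous.

\begin{theorem}\label{thm2}
Let $\epsilon_n=\frac1n\left[\ln8+|\calX|(|\calX|^L+1)\ln(n+1)\right]$. For every $n$ and every type $Q$, there is a code $\calC$ of rate $R$, with codewords in $\calT(Q)$, such that
\begin{equation}\label{finite}
\max_mP_{e|m}(\calC)\le\exp\{-n\Eex(R+\epsilon_n,L,Q)\}.
\end{equation}
Consequently, there are codes $\calC_n$ of rate $R$ such that
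\begin{equation}\label{asympt}
\liminf_{n\to\infty}-\frac1n\ln\max_mP_{e|m}(\calC_n)\ge\sup_Q\Eex(R,L,Q),
\end{equation}
where the supremum is over all distributions on $\calX$.
\end{theorem}

Statement \eqref{asympt} is Theorem 2 of \cite{Merhav}. It is written there with $\lim$, although it is the lower limit that is bounded; a limit is obtained by passing to a subsequence. Statement \eqref{finite} is a non--asymptotic form of it. Channels with zero transition probabilities, for which the exponent may be infinite, are included.

The proof, given in the Appendix, attaches one number to each message: the sum of $e^{nJ}$ over all lists that could displace it. A bound on this number does two jobs. It bounds each term, which gives the constraint $J\le LR$ in \eqref{eex}. It also bounds the total weight of the terms, which gives the summand $J-LR$.

\section{Future Work}

In \cite{Merhav}, Theorem 2 is followed by a discussion of the Gaussian channel, which we have not treated. Lemma~\ref{lem} does not carry over to it literally. If $r$ is the empirical correlation between a fixed vector and a uniform point on the sphere, then $r$ has density proportional to $(1-r^2)^{(n-3)/2}$, so $(1-r^2)^{-n/2}$ has infinite mean. However, $(1-r^2)^{-(n-3)/2}$ has mean $O(\sqrt n)$. It would be interesting to know for which continuous channels a correction of this kind gives equally short proofs.

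\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\noindent{\it Proof of Theorem \ref{thm2}.}
Put $R'=R+\epsilon_n$ and $c=(n+1)^{|\calX|(|\calX|^L+1)}$, so that $e^{nR'}=8Kc$. Draw $2M$ codewords independently and uniformly from $\calT(Q)$. For a message $m$ and a set $A$ of $L$ other messages, let $P_{m,A}$ be the joint type of the corresponding $L+1$ codewords, in some fixed order. Define
\[
S_m=\sum_Ae^{nJ(P_{m,A})}.
\]

By \eqref{chain}, each term is a product of $L$ factors of the form $e^{n\hI(\bX;\bz)}$, where $\bX$ is one of the codewords and $\bz$ is the tuple of those preceding it. Average over the codewords from last to first, applying Lemma~\ref{lem} each time with $|\calZ|\le|\calX|^L$. Each term has expectation at most $c^L$, and since $M\le2K$,
\[
\bE S_m\le(2Mc)^L\le\tfrac12e^{nLR'}.
\]
By Markov's inequality, the expected number of messages with
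\begin{equation}\label{good}
S_m\le e^{nLR'}
\end{equation}
is at least $M$. Fix a realization with at least $M$ such messages, and let $\calC$ consist of $M$ of them. Deleting the others only removes terms from $S_m$, so \eqref{good} holds for every message of $\calC$.

Each term of $S_m$ is at most $e^{nLR'}$, so $P_{m,A}\in\calA(R',Q)$. By the definition \eqref{eex},
\begin{equation}\label{dist}
d(P_{m,A})\ge\Eex(R',L,Q)+LR'-J(P_{m,A}).
\end{equation}
If the ML list $A$ omits $m$, then $W(\by|\bx_m)$ is the smallest of the $L+1$ likelihoods indexed by $A\cup\{m\}$, so it is at most their geometric mean. Using this, then memorylessness, then \eqref{dist}, we obtain
\[
P_{e|m}(\calC)\le\sum_A\sum_{\by}\prod_{j\in A\cup\{m\}}W(\by|\bx_j)^{1/(L+1)}
=\sum_Ae^{-nd(P_{m,A})}
\le e^{-n\Eex(R',L,Q)}\,\frac{S_m}{e^{nLR'}}.
\]
Together with \eqref{good}, this proves \eqref{finite}.

For \eqref{asympt}, let $\calC_n$ be a code of length $n$ and rate $R$ with the smallest maximal error probability. Given any $Q$, choose types $Q_n\to Q$, and let $P_n$ attain $\Eex(R+\epsilon_n,L,Q_n)$. Every limit point of $(P_n)$ lies in $\calA(R,Q)$, and $d+J$ is lower semicontinuous. Hence
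\[
\liminf_{n\to\infty}\Eex(R+\epsilon_n,L,Q_n)\ge\Eex(R,L,Q).
\]
The code $\calC_n$ satisfies the bound \eqref{finite} for $Q_n$ and does not depend on $Q$, so \eqref{asympt} follows. $\Box$

\begin{thebibliography}{99}

\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, {\it Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed., Cambridge University Press, 2011.

\bibitem{Dyachkov} A.~G.~D'yachkov, ``Bounds on the average error probability for a code ensemble with fixed composition,'' {\it Problems of Information Transmission}, vol.~16, no.~4, pp.~255--259, 1980.

\bibitem{Elias} P.~Elias, ``List decoding for noisy channels,'' {\it IRE WESCON Convention Record}, part 2, pp.~94--104, 1957.

\bibitem{EF} N.~Elkayam and M.~Feder, ``Universal decoding via the pairwise error probability,'' arXiv:2609.27887, 2026.

\bibitem{Gallager} R.~G.~Gallager, {\it Information Theory and Reliable Communication}, Wiley, 1968.

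\bibitem{LF} Y.~Lomnitz and M.~Feder, ``A simpler derivation of the coding theorem,'' arXiv:1205.1389, 2012.

\bibitem{Merhav} N.~Merhav, ``List decoding -- random coding exponents and expurgated exponents,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~60, no.~11, 2014. Theorem numbers refer to arXiv:1311.7298.

\bibitem{MY} H.~K.~Miyamoto and S.~Yang, ``Error exponents for randomised list decoding,'' arXiv:2601.09519, 2026.

\bibitem{SPMMG} J.~Scarlett, L.~Peng, N.~Merhav, A.~Martinez and A.~Guill\'en i F\`abregas, ``Expurgated random--coding ensembles: exponents, refinements, and connections,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~60, no.~8, pp.~4449--4462, 2014.

\bibitem{SGB} C.~E.~Shannon, R.~G.~Gallager and E.~R.~Berlekamp, ``Lower bounds to error probability for coding on discrete memoryless channels.\ I,'' {\it Information and Control}, vol.~10, pp.~65--103, 1967.

\bibitem{Shtarkov} Yu.~M.~Shtarkov, ``Universal sequential coding of single messages,'' {\it Problems of Information Transmission}, vol.~23, no.~3, pp.~175--186, 1987.

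\bibitem{Wozencraft} J.~M.~Wozencraft, ``List decoding,'' {\it Quarterly Progress Report}, MIT Research Laboratory of Electronics, vol.~48, pp.~90--95, 1958.

\end{thebibliography}
\end{document}
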